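# A short proof of the Kołodziej–Nguyen theorem on continuous solutions of Hermitian Monge–Ampère equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziej and Nguyen proved that the Monge–Ampère equation on a compact Hermitian manifold has a continuous solution for every nonzero measure that is well dominated by capacity. We give a short proof of the full theorem. It uses classical local pluripotential theory and Cherrier's existence theorem for smooth data. One estimate, proved in a single coordinate ball, gives the uniform bound, the positivity of the constant and the continuity of the solution.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and write $\omega_v=\omega+dd^cv$. The capacity of a Borel set $E\subset X$ is
$$\operatorname{cap}(E)=\sup\Big\{\int_E\omega_v^n:\ v\in PSH(\omega),\ 0\le v\le 1\Big\}.$$
An increasing function $h:(0,\infty)\to(0,\infty)$ is *admissible* if
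$$\int_1^\infty \frac{dx}{x\,h(x)^{1/n}}<\infty .$$
Put $F_h(x)=x/h(x^{-1/n})$ and $F_h(0)=0$. This function is increasing. Let $\mathcal F(X,h)$ be the set of positive Radon measures $\mu$ with $\mu(E)\le F_h(\operatorname{cap}(E))$ for all Borel sets $E$.

**Theorem** (Kołodziej–Nguyen [KN21, Theorem 1.1]). *Let $h$ be admissible and let $\mu\in\mathcal F(X,h)$ with $\mu(X)>0$. Then there are a continuous $\omega$-psh function $u$ and a constant $c>0$ such that $\omega_u^n=c\mu$.*

### Previous work

The Kähler case is due to Kołodziej [K98]. On Hermitian manifolds, smooth positive densities were treated by Tosatti and Weinkove [TW10], after Cherrier [Ch87]. Densities in $L^p$, $p>1$, were treated in [DK12, KN15].

The only proof of the full theorem that I know is the original one. Later work has simplified special cases or parts of it.

- Guedj and Lu [GL23, Theorem 2.1] gave a short proof of the uniform estimate for $L^p$ densities. It uses Kołodziej's solution of the local Dirichlet problem, Skoda's integrability theorem and a Hermitian domination principle.
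- Dang, Zhang and Zhou [DZZ26] use subsolutions and the domination principle to obtain continuous solutions for densities in Orlicz spaces. Like the preceding argument, this concerns absolutely continuous measures.
- Kołodziej and Nguyen [KN22] use a weak convergence criterion to obtain bounded solutions for all of $\mathcal F(X,h)$. They rely on the proof in [KN21], and continuity still requires a separate stability estimate.

### What is new

The contribution of this note is the proof. Its main point is Lemma 1: the set where $u-\psi$ is close to its minimum carries a definite amount of mass, whenever $\psi$ is smooth and strictly $\omega$-psh. We prove it by passing to a psh envelope in a ball, where the ordinary comparison principle holds. The table compares the two proofs.

| Step | In [KN21] | Here |
|---|---|---|
| Approximate solutions | The $L^p$ theorem of [KN15], which rests on [TW10] | Cherrier's theorem |
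| Upper bound for the constants, called the main difficulty in [KN21] | An auxiliary Dirichlet problem (Caffarelli–Kohn–Nirenberg–Spruck), Kołodziej's local estimate, and the mixed Monge–Ampère inequality | Testing $\operatorname{cap}(X)$ with $e^{u}$ |
| Lower bound for the constants, and the $L^\infty$ bound | The modified comparison principle of [KN15] and the estimates derived from it | Lemma 1 with $\psi=0$ |
| Uniform convergence | A stability estimate built on those estimates | Lemma 1 with $\psi=(1-\varepsilon)u_k$ |

We use no Hermitian comparison or domination principle, and the torsion terms $d\omega$ and $dd^c\omega$ never appear. We quote no $L^\infty$ or stability estimate, local or global.

Several ingredients have known sources. Localizing at a minimum with a quadratic perturbation is Błocki's Alexandrov–Bakelman–Pucci method [Bł11]; see [GP24, Liu24] for related arguments with densities. The use of envelopes in uniform estimates is inspired by [GL23]. The capacity iteration is Kołodziej's [K98]. We mollify $\mu$ as in [K98, KN21], and the Banach–Saks argument in Lemma 2 goes back to Cegrell [Ce98] (see [KN23, Lemma 2.1]). All of these arguments are given in full below.

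## 2. Background

We use one existence theorem, the Hermitian version of the Aubin–Yau theorem. Only existence is used, and no bound on the solution.

**Cherrier's theorem** [Ch87]. *For every $\lambda>0$ and every smooth positive volume form $\sigma$ on $X$, there is $\varphi\in C^\infty(X)$ with $\omega_\varphi>0$ and $\omega_\varphi^n=e^{\lambda\varphi}\sigma$.*

We also use four textbook facts about bounded psh functions in $\mathbb C^n$; see [BT82, GZ17]. Here $B$ is a ball.

- **(P1)** If $p,q$ are bounded and psh on $B$ and $\liminf_{z\to\partial B}(p-q)\ge0$, then $\int_{\{p<q\}}(dd^cq)^n\le\int_{\{p<q\}}(dd^cp)^n$.
- **(P2)** If $p\le q$ are bounded and psh on an open set, then $(dd^cp)^n\le(dd^cq)^n$ on $\{p=q\}$.
- **(P3)** If $f\in C(\overline B)$, then its largest psh minorant $w$ on $B$ satisfies $(dd^cw)^n=0$ on $\{w<f\}$.
- **(P4)** The $\limsup$ of a uniformly bounded sequence of psh functions agrees with a psh function outside a pluripolar set.

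For a bounded $\omega$-psh function $v$, the positive measure $\omega_v^n$ is defined locally by Bedford–Taylor theory (see [DK12]). It increases with $\omega$, is weakly continuous under uniform convergence of $v$, and vanishes on pluripolar sets. In particular, measures in $\mathcal F(X,h)$ vanish on pluripolar sets. The Chern–Levine–Nirenberg inequality gives $\operatorname{cap}(X)<\infty$. The set $\{v\in PSH(\omega):\sup_Xv=0\}$ is compact in $L^1(X)$.

For constants $C_1,C_2>0$ we have
$$C_1F_h(C_2x)=F_{\tilde h}(x),\qquad \tilde h(x)=\frac{h(C_2^{-1/n}x)}{C_1C_2},\tag{1}$$
and $\tilde h$ is admissible when $h$ is.

Write $B_r=\{|z|<r\}\subset\mathbb C^n$ and $\beta=dd^c|z|^2$. Fix $J$ charts of $X$, each identified with $B_5$, whose unit balls $B_1$ cover $X$. Choose them so that, for some $L\ge1$,
$$L^{-1}\beta\le\omega\le L\beta\quad\text{in every chart.}$$

## 3. Mass near a minimum

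**Lemma 1.** *Let $h$ be admissible and $0<\varepsilon\le1$. There is $\delta=\delta(X,\omega,h,\varepsilon)>0$ with the following property. Suppose that $u,\psi\in C^\infty(X)$ and $\nu\in\mathcal F(X,h)$ satisfy*
$$\omega_u\ge0,\qquad \omega_u^n\le\nu+\delta\omega^n,\qquad \omega_\psi\ge\varepsilon\omega .$$
*Then the set $E=\{u-\psi<\min_X(u-\psi)+\varepsilon\}$ satisfies $\nu(E)\ge\delta$.*

*Proof.* Put
$$a=\frac{\varepsilon}{2L},\qquad K=L+1,\qquad t_i=2K\,h(2^i)^{-1/n}.$$
Since $h$ is admissible, $\sum_{i\ge1} t_i<\infty$. Choose $k\ge1$ with $\sum_{i\ge k}t_i<a/2$, and set
$$\delta=\Big(\frac{a}{2K}\Big)^n2^{-nk}.$$
Then $\delta\omega^n\le a^n\beta^n$ in every chart.

*Step 1: an envelope.* Let $m=\min_X(u-\psi)$. Take a chart whose unit ball contains a minimum point, and translate the coordinates so that this point is $0$. Let $B$ be the unit ball in the new coordinates. Set
$$g=u-\psi-m+a(|z|^2-1),$$
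and let $w$ be the largest psh minorant of $\min(g,0)$ on $B$. The function $a(|z|^2-1)$ is one such minorant, and $g(0)=-a$. Hence
$$a(|z|^2-1)\le w\le0,\qquad w(0)=-a.$$
We claim that
$$(dd^cw)^n\le\mathbf 1_E\,\nu\quad\text{on }\{w<0\}.\tag{2}$$

By (P3), it suffices to check this on $D=\{w=g<0\}$. We have $D\subset E$, because $g<0$ implies $u-\psi-m<a<\varepsilon$.

At a point of $D$, the smooth function $g$ touches the psh function $w$ from above. The sub-mean value inequality on small circles then gives $dd^cg\ge0$ at that point. So $q=g+a|z|^2$ is psh on a neighbourhood of $D$. Moreover,
$$dd^cq=\omega_u-\omega_\psi+2a\beta\le\omega_u .$$
The psh function $p=w+a|z|^2$ satisfies $p\le q$, with equality on $D$. By (P2), we have on $D$
$$(dd^cw)^n+a^n\beta^n\le(dd^cp)^n\le(dd^cq)^n\le\omega_u^n\le\nu+a^n\beta^n .$$
This proves (2).

*Step 2: capacity of sublevel sets.* Let $W_s=\{z\in B:w(z)<-s\}$. Given $v\in PSH(\omega)$ with $0\le v\le1$, put
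$$\phi=\frac{v-1+L(|z|^2-1)}{K}.$$
This function is psh on $B$, takes values in $[-1,0]$, and satisfies $(dd^c\phi)^n\ge K^{-n}\omega_v^n$. For $s\ge0$ and $t>0$,
$$W_{s+t}\subset\{w<t\phi-s\}\subset W_s .$$
Apply (P1) to $w$ and $t\phi-s$, use (2), and take the supremum over $v$. This gives
$$(t/K)^n\operatorname{cap}(W_{s+t})\le\nu(E\cap W_s).\tag{3}$$

*Step 3: iteration.* Suppose that $\nu(E)<\delta$. Then (3) with $s=0$ and $t=a/2$ gives $\operatorname{cap}(W_{a/2})\le2^{-nk}$. Whenever $\operatorname{cap}(W_s)\le2^{-ni}$, inequality (3) and the hypothesis $\nu\in\mathcal F(X,h)$ give
$$\operatorname{cap}(W_{s+t_i})\le\Big(\frac K{t_i}\Big)^n\frac{2^{-ni}}{h(2^i)}=2^{-n(i+1)}.$$
By induction, $\operatorname{cap}(W_s)=0$ for $s=a/2+\sum_{i\ge k}t_i$. But $s<a$, so $W_s$ is an open set containing $0$, and $\operatorname{cap}(W_s)\ge\int_{W_s}\omega^n>0$. This is a contradiction. ∎

## 4. Smoothing the measure

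Let $\mu\in\mathcal F(X,h)$. Take a partition of unity $\chi_1,\dots,\chi_J$, with $\chi_\alpha$ compactly supported in the unit ball of the $\alpha$-th chart. Let $\rho_j\ge0$ be a smooth radial function of integral $1$ supported in $B_{1/j}$. Define
$$\mu_j=\sum_{\alpha=1}^J(\chi_\alpha\mu)*\rho_j,$$
where each convolution is taken in its own chart. The measures $\mu_j$ have smooth nonnegative densities and total mass $\mu(X)$, and they converge weakly to $\mu$.

**Lemma 2.**

(a) *There is an admissible $h'$ such that $\mu_j\in\mathcal F(X,h')$ for all $j$.*

(b) *If uniformly bounded functions $v_j\in PSH(\omega)$ converge in $L^1(X)$ to $v\in PSH(\omega)$, then $\int v_j\,d\mu_j\to\int v\,d\mu$. The same holds when $j$ runs through a subsequence.*

*Proof.* Fix a chart and put $\nu=\chi_\alpha\mu$. The measure $\nu*\rho_j$ is supported in $B_2$.

(a) We first show that translations increase capacity by at most a fixed factor. Choose a smooth $\theta:X\to[0,1]$ equal to $0$ on $B_2$ and to $1$ outside $B_3$. Choose $A\ge L^2$, valid for all charts, with $dd^c\theta\ge-A\omega$. For $|y|<1$ let $\tau(z)=z-y$, so that $\tau^*\omega\le A\omega$ on $B_4$.

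Let $v\in PSH(\omega)$ with $0\le v\le1$. Define $\tilde v=\max(v\circ\tau,\theta)$ on $B_4$ and $\tilde v=1$ elsewhere. Then $\tilde v$ is $A\omega$-psh on $X$, takes values in $[0,1]$, and equals $v\circ\tau$ on $B_2$. For a Borel set $E\subset B_2$, testing the capacity with $\tilde v/A$ gives
$$\int_{E-y}\omega_v^n=\int_E\big(\tau^*\omega+dd^c(v\circ\tau)\big)^n\le\int_E(A\omega+dd^c\tilde v)^n\le A^n\operatorname{cap}(E).$$
Thus $\operatorname{cap}(E-y)\le A^n\operatorname{cap}(E)$, and
$$(\nu*\rho_j)(E)=\int\nu(E-y)\,\rho_j(y)\,dy\le F_h\big(A^n\operatorname{cap}(E)\big).$$
Summing over the charts gives $\mu_j(E)\le J\,F_h(A^n\operatorname{cap}(E))$ for every Borel set $E\subset X$. Now use (1).

(b) The functions $p_j=(v_j+L|z|^2)*\rho_j$ are psh and uniformly bounded on $B_2$. They converge in $L^1(B_2)$ to the psh function $p=v+L|z|^2$. We have $\int v_j\,d(\nu*\rho_j)=\int v_j*\rho_j\,d\nu$, and $|z|^2*\rho_j\to|z|^2$ uniformly. So it suffices to prove that $\int p_j\,d\nu\to\int p\,d\nu$.

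Consider any subsequence along which $\int p_j\,d\nu$ has a limit $\ell$, and let $dV$ denote Lebesgue measure. By the Banach–Saks theorem, the Cesàro means of a further subsequence converge in $L^2(B_2,\nu+dV)$. Hence some subsequence $q_i$ of these means converges $(\nu+dV)$-almost everywhere.

By (P4), $\limsup q_i$ agrees with a psh function outside a pluripolar set. That psh function equals $p$ almost everywhere for $dV$, hence everywhere. Since $\nu$ vanishes on pluripolar sets, $q_i\to p$ almost everywhere for $\nu$. Bounded convergence gives $\ell=\lim\int q_i\,d\nu=\int p\,d\nu$. ∎

## 5. Proof of the Theorem

Apply Cherrier's theorem with $\lambda=1/j$ and $\sigma=\mu_j+\omega^n/j$, and subtract from the solution its maximum. We obtain smooth $\omega$-psh functions $u_j$ and constants $c_j>0$ with
$$\omega_{u_j}^n=c_j\,e^{u_j/j}\Big(\mu_j+\frac{\omega^n}{j}\Big),\qquad \max_Xu_j=0.\tag{4}$$
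Passing to a subsequence, we may assume that $u_j\to u\in PSH(\omega)$ in $L^1(X)$.

For $N\ge1$, Lemma 2(b) applies to the $\omega$-psh functions $\max(u_j/N,-1)$. It gives
$$\limsup_{j\to\infty}\mu_j(\{u_j\le-N\})\le\int_X\min\Big(\frac{-u}{N},1\Big)d\mu\ \xrightarrow[N\to\infty]{}\ \mu(\{u=-\infty\})=0.\tag{5}$$

**Step 1: the constants $c_j$ are bounded above.** We have $0<e^{u_j}\le1$ and
$$\omega+dd^ce^{u_j}=(1-e^{u_j})\,\omega+e^{u_j}\omega_{u_j}+e^{u_j}du_j\wedge d^cu_j\ \ge\ e^{u_j}\omega_{u_j}\ \ge\ 0.$$
So $e^{u_j}$ is a competitor in the definition of capacity, and by (4)
$$\operatorname{cap}(X)\ge\int_Xe^{nu_j}\omega_{u_j}^n\ge c_j\,e^{-(n+1)N}\mu_j(\{u_j>-N\}).$$
By (5) we can fix $N$ so that $\mu_j(\{u_j>-N\})\ge\mu(X)/2$ for all large $j$. Hence $c_j\le C$ for a constant $C$ independent of $j$.

By Lemma 2(a) and (1), the measures $c_j\mu_j$ now lie in a single class $\mathcal F(X,h'')$. Also $\omega_{u_j}^n\le c_j\mu_j+(C/j)\,\omega^n$. So for each $\varepsilon\in(0,1]$, Lemma 1 provides $\delta_\varepsilon>0$ such that
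$$c_j\,\mu_j\Big(\big\{u_j-\psi<\min_X(u_j-\psi)+\varepsilon\big\}\Big)\ge\delta_\varepsilon\tag{6}$$
whenever $j\ge C/\delta_\varepsilon$ and $\psi$ is smooth with $\omega_\psi\ge\varepsilon\omega$.

**Step 2: lower bounds for $c_j$ and $u_j$.** Take $\psi=0$ and $\varepsilon=1$ in (6). For large $j$ this gives
$$c_j\ge\frac{\delta_1}{\mu(X)},\qquad \mu_j\big(\{u_j<\min_Xu_j+1\}\big)\ge\frac{\delta_1}{C}.$$
By (5), there is $M\ge2$ such that $\mu_j(\{u_j\le1-M\})<\delta_1/C$ for large $j$. Therefore $\min_Xu_j>-M$ for large $j$. After discarding finitely many terms, $-M\le u_j\le0$ for all $j$.

**Step 3: uniform convergence.** Take $\psi=(1-\varepsilon)u_k$ in (6). Then $\omega_\psi\ge\varepsilon\omega$ and $u_k\le\psi\le u_k+\varepsilon M$. On the set in (6) we therefore have
$$u_k-u_j\ \ge\ \psi-u_j-\varepsilon M\ >\ \max_X(u_k-u_j)-\varepsilon(M+1).$$
For $j\ge C/\delta_\varepsilon$ this set has $\mu_j$-measure at least $\delta_\varepsilon/C$, so
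$$\max_X(u_k-u_j)\le\varepsilon(M+1)+\frac{C}{\delta_\varepsilon}\int_X\big(\max(u_j,u_k)-u_j\big)\,d\mu_j .$$
Along any sequence of pairs with $j,k\to\infty$, both $\max(u_j,u_k)$ and $u_j$ are uniformly bounded $\omega$-psh functions converging to $u$ in $L^1(X)$. By Lemma 2(b), the integral tends to $0$. Since $\varepsilon$ is arbitrary and $j,k$ can be exchanged, $(u_j)$ is a Cauchy sequence in $C^0(X)$. Hence $u$ is continuous and $u_j\to u$ uniformly.

By Steps 1 and 2, we may pass to a subsequence with $c_j\to c\in(0,\infty)$. The left side of (4) converges weakly to $\omega_u^n$. Since $e^{u_j/j}\to1$ uniformly, the right side converges weakly to $c\mu$. Thus $\omega_u^n=c\mu$. ∎

**Remark.** Fix $\lambda>0$. Replace $e^{u_j/j}$ by $e^{\lambda u_j}$ in (4), and $n+1$ by $n+\lambda$ in Step 1. The same proof gives a continuous solution of $\omega_u^n=c\,e^{\lambda u}\mu$, and adding a constant to $u$ makes $c=1$. This is the existence statement of [KN21, Corollary 3.3].
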